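\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{(\alph{subsection})}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title{On the complete integrability of coupled first order ordinary differential equations: a polynomial time Prelle--Singer procedure in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the search for first integrals of $n$ coupled first order rational ordinary differential equations (ODEs), autonomous or not. The extended Prelle--Singer method reduces this search to nonlinear determining equations, which are usually attacked by an ansatz. We solve these equations by a descent with Wronskians. For every fixed $n$ this gives a deterministic algorithm whose running time is polynomial in the size of the system and in a degree bound $N$. It returns independent first integrals, obtained by successive quadratures or Riccati equations, such that every integral of this kind of degree at most $N$ is a function of them. Time dependent integrals and integrals requiring algebraic extensions are included. For large $N$ the output accounts for every Liouvillian first integral. We also locate, in polynomial time, the integrable cases of bounded degree in a family with a fixed number of parameters.

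\medskip\noindent
\textbf{Keywords:} coupled first order equations, Liouvillian first integral, integrating factor, Prelle--Singer method, complexity
\end{abstract}

\section{Introduction}

Prelle \& Singer (1983) and Singer (1992) described the elementary and the Liouvillian first integrals of a planar polynomial system in terms of its integrating factors. Man (1994) asked how the resulting procedure could be carried to higher dimensions. Building on the $S$-function of Duarte \textit{et al.} (2001), Chandrasekar \textit{et al.} (2008) wrote down determining equations for the integrating factors of two or more coupled non-autonomous ODEs. They found particular solutions by assuming special forms for the unknowns. Such a search proves nothing when it fails, and there is no estimate of its cost.

For autonomous planar systems the algorithmic problem is now well understood. Using the extactic determinant of Lagutinskii and Pereira (2001), Ch\`eze (2011) computed Darboux polynomials and rational first integrals of degree at most $N$ in polynomial time; see also Bostan \textit{et al.} (2016). The work closest to ours is that of Ch\`eze \& Combot (2020). They compute rational, Darbouxian, Liouvillian and Riccati first integrals of degree at most $N$ of a planar field in polynomial time, by applying extactic determinants to the variational equations. For rational integrals in the plane, an algorithm needing no degree bound has just appeared (arXiv:2612.32200).

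Less is available in higher dimensions. Rational integrals can still be found by linear algebra (Ch\`eze \& Combot 2020), and Combot (2019) treats the integration of a closed hyperexponential form once that form is known. Aziz \textit{et al.} (2025) proved that a Liouvillian first integral can always be replaced by one obtained by two quadratures from algebraic 1-forms; see also Kumbhakar \textit{et al.} (2026). Christopher \textit{et al.} (2025) showed that rational forms do not suffice, already in dimension three. These structure theorems do not say how to find the forms. For second order ODEs, Duarte \& da Mota (2026) give a search for rational $S$-functions whose completeness is proved under additional hypotheses. We know of no complete polynomial time search for Liouvillian integrals beyond the plane, even for two non-autonomous equations.

The difficulty is as follows. In the autonomous planar problem the direction of the gradient of an integral is fixed by the vector field, and the remaining equations are linear. In general this direction is unknown, may be algebraic, and satisfies nonlinear equations. Undetermined coefficients lead to a nonlinear system whose number of unknowns is a power of $N$, and for such systems the general elimination bounds are exponential.

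In this paper we remove this difficulty in every fixed dimension. We take as unknowns the values of the $S$-functions and of a few of their derivatives, so that the number of unknowns does not depend on $N$. Wronskians along the flow then either give an algebraic equation for these values or determine all their partial derivatives. Repeating this finds a first integral, and the same method applies again on the level sets of the integrals already found. The outcome is a polynomial time procedure that misses no integral of degree at most $N$ (theorem~\ref{main}), together with a version for families with parameters (theorem~\ref{param}).

The plan is the following. In \S2 we derive the determining equations and state the results. In \S3 we solve the determining equations. In \S4 we construct the integrals and prove completeness, and in \S5 we treat parameters. Two illustrations are given in \S6, and \S7 contains our conclusions.

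\section{Prelle--Singer procedure for $n$ coupled first order ODEs}

\subsection{The system}

Let $\Bbbk\subset\C$ be a number field. Let $\tau=(\tau_1,\dots,\tau_l)$ be meromorphic functions of $t$, algebraically independent over $\C$, with $\dot\tau_i\in\Bbbk(\tau)$. We consider
\begin{equation}\label{sys}
\dot x_i=\phi_i(\tau,x),\qquad \phi_i\in\Bbbk(\tau,x),\qquad i=1,\dots,n .
\end{equation}
The choice $\tau=t$ gives rational non-autonomous systems. Coefficients such as $e^{-\beta t}$ or $\cos t$ are also allowed, and $l=0$ is permitted for autonomous systems. Put $x_0=t$, $\phi_0=1$, $\partial_i=\partial/\partial x_i$ and $X=\sum_{i=0}^n\phi_i\partial_i$. A first integral is a non-constant function $I(t,x)$ with $XI=0$.

Let $\Omega$ be the algebraic closure of $\C(\tau,x)$. The $\partial_i$ extend uniquely to $\Omega$, and any finitely many elements of $\Omega$ can be regarded as holomorphic functions of $(t,x)$ on a small polydisc. The \emph{degree} of $u\in\Omega$ is the least total degree of a non-zero $P\in\C[\tau,x,T]$ with $P(\tau,x,u)=0$.

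A function is \emph{Liouvillian} if it lies in a tower of fields that starts from $\C(\tau,x)$ and is built by adjoining elements $\theta$ of three kinds: $\theta$ is algebraic over the preceding field, or all $\partial_i\theta$ lie in it, or all $\partial_i\theta/\theta$ lie in it.

\subsection{The determining equations}

We shall need the determining equations on the level sets of known integrals as well. Let $J\subset\{1,\dots,n\}$ and $J_0=J\cup\{0\}$. A \emph{frame} $\Delta$ is a family of commuting vector fields
\[
\delta_j=\partial_j+\sum_{i\notin J_0}c_{ji}\partial_i\quad(j\in J_0,\ c_{ji}\in\Omega),
\qquad\text{such that}\qquad X=\sum_{j\in J_0}\phi_j\delta_j .
\]
On each leaf of $\Delta$ the $\delta_j$ are the partial derivatives in the coordinates $x_j$, $j\in J_0$. The \emph{trivial frame} is $\{\partial_0,\dots,\partial_n\}$. Inclusions between frames refer to their spans over $\Omega$. We say that $\Delta$ \emph{kills} $f$ if all $\delta_jf$ vanish.

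Let $I$ be a first integral not killed by $\Delta$. Since $XI=0$, we have $\delta_pI\ne0$ for some $p\in J$, which we call the pivot. Write $f'=\delta_pf$ and set
\begin{equation}\label{defs}
S_j=\frac{\delta_jI}{I'},\qquad K=I',\qquad A=\frac{K'}{K},\qquad B=A'-\tfrac12A^2,
\qquad V_j=\delta_j-S_j\delta_p .
\end{equation}
Then $V_jI=0$ and $[V_i,V_j]=(V_jS_i-V_iS_j)\delta_p$. Therefore
\begin{equation}\label{detS}
S_p=1,\qquad S_0=-\sum_{j\in J}\phi_jS_j,\qquad V_iS_j=V_jS_i\quad(i,j\in J_0).
\end{equation}
Applying the identity $V_j(f')=(V_jf)'+S_j'f'$ to $I$, $\log K$ and $A$ in turn, we get, for $j\in J_0$,
\begin{align}
V_jK&=S_j'K,\qquad K\neq0, &&\text{(type 1)}\label{detK}\\
V_jA&=S_j'A+S_j'', &&\text{(type 2)}\label{detA}\\
V_jB&=2S_j'B+S_j'''. &&\text{(type 3)}\label{detB}
\end{align}
A \emph{step} from $\Delta$ is a solution in $\Omega$ of (\ref{detS}) together with one of (\ref{detK})--(\ref{detB}). We write $\Theta$ for its unknown $K$, $A$ or $B$. The degree of the step is the largest degree of $\Theta$ and of the $S_j$, $j\in J$. The three types correspond to the Darbouxian, Liouvillian and Riccati integrals of the planar theory (Casale 2006; Ch\`eze \& Combot 2020).

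Every step comes from a first integral. Indeed, by (\ref{detS}) the $V_j$, $j\ne p$, commute and $X=\sum_j\phi_jV_j$, so they form a new frame. By the Frobenius theorem there is a local function $w$ with $V_jw=0$ and $w'\ne0$. Let $K_w,A_w,B_w$ be formed from $w$ as in (\ref{defs}). According to the type, the function
\[
\psi=K/w',\qquad \psi=(A-A_w)/w'\qquad\text{or}\qquad\psi=(B-B_w)/w'^2
\]
is killed by all $V_j$. It is thus a function of $w$ and of local first integrals $y$ of $\Delta$. Choose $f(w,y)$ so that $f_w$, or $f_{ww}/f_w$, or the Schwarzian derivative of $f$ in $w$, equals $\psi$. By the chain rule, $I=f(w,y)$ has the given $S_j$ and $\Theta$. We call $I$ an integral of the step. On the leaves of $\Delta$ it is computed from
\begin{equation}\label{quad}
\delta_jI=KS_j,\qquad \delta_j\log K=S_jA+S_j',\qquad
\delta_jA=S_j\bigl(B+\tfrac12A^2\bigr)+S_j'A+S_j'' .
\end{equation}
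Type 1 requires one quadrature, type 2 requires two, and type 3 requires a Riccati system as well.

\subsection{Chains of integrals and statement of the results}

A \emph{chain} of length $r$ is a sequence of $r$ steps, the first from the trivial frame and each later one from the frame produced by its predecessor. Its type and degree are the largest type and degree of its steps. Chains are an algebraic counterpart of solvable structures (Basarab-Horwath 1991).

The integrals $I_1,\dots,I_r$ of a chain are functionally independent, since each is killed by the frame after its step but not by the frame before it. A function is locally a function of $I_1,\dots,I_r$ exactly when the last frame kills it. For type at most 2, $I_1$ can be taken Liouvillian, and each later integral is found by quadratures on the level sets of the earlier ones. If moreover $r=n$, the system is integrated by quadratures.

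The size of the input is the bit length of the data $\Bbbk$, $\dot\tau_i$, $\phi_i$, with polynomials written densely.

\begin{theorem}\label{main}
Fix $n$ and $l$. There is a deterministic algorithm which takes a system (\ref{sys}), a type $\kappa\in\{1,2,3\}$ and an integer $N$, and runs in time polynomial in $N$ and the size of the input. It returns a chain of type at most $\kappa$, with integrals $I_1,\dots,I_r$, $0\le r\le n$, having the following properties.
\begin{enumerate}
\item[(i)] Every integral of every chain of type at most $\kappa$ and degree at most $N$ is a function of $I_1,\dots,I_r$. In particular, no such chain is longer than $r$.
\item[(ii)] If $\kappa\ge2$, there is an $N_0$, depending on the system, such that for $N\ge N_0$ every Liouvillian first integral is a function of $I_1,\dots,I_r$.
\end{enumerate}
\end{theorem}

The chain returned may have degree larger than $N$. Running the algorithm for $N=1,2,4,\dots$ finds a Liouvillian first integral whenever one exists. The time taken is polynomial in the size of the input and the least degree of a first step of type at most 2. Likewise, the algorithm integrates by quadratures every system with $n$ independent Liouvillian first integrals.

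\begin{theorem}\label{param}
Fix $n$, $l$ and $s$, and let the $\phi_i$ depend polynomially on parameters $a\in\C^s$. Given $\kappa$ and $N$, one can compute in polynomial time a constructible set $\mathcal P\subset\C^s$ with the following properties. If the system with parameter $a$ has a step from the trivial frame of type at most $\kappa$ and degree at most $N$, then $a\in\mathcal P$. If $a\in\mathcal P$, then it has a step from the trivial frame of type at most $\kappa$.
\end{theorem}

\section{Method of solving the determining equations}

\subsection{Algebraic tools}

From now on `bounded' means bounded in terms of $n,l,s$ only. We compute in fields $L=\mathbb Q(\tau,x)(\eta)\subset\Omega$ containing $\Bbbk$, given by the minimal polynomial of $\eta$. Let $U=(U_1,\dots,U_m)$ be indeterminates, with $m$ bounded. We use the following known results, in each of which the running time is polynomial because the number of variables is bounded.

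\begin{itemize}
\item[(T1)] One can factor polynomials in $L[U]$, and split the zero set of finitely many of them into $L$-irreducible components. Each component is given by equations and by a generic point, whose coordinates lie in an explicit simple algebraic extension of a purely transcendental extension of $L$ (Chistov 1986; Grigor'ev 1986).
\item[(T2)] One can eliminate quantifiers from a formula of the theory of algebraically closed fields with coefficients in $L$ (Grigor'ev 1987). The elements $\tau,x,\eta$ may be treated here as extra free variables.
\end{itemize}
Field arithmetic and the passage to a primitive element also take polynomial time. Projecting by (T2) and factoring, one finds the algebraic relations among the coordinates of a generic point.

For a derivation $Y$ we write $\Wr(v_1,\dots,v_M)=\det(Y^{i-1}v_j)$. In a differential field this Wronskian vanishes exactly when the $v_j$ are linearly dependent over the constants. If $M$ is the first index at which it vanishes, Cramer's rule expresses $v_M$ through its predecessors, with constant coefficients that are quotients of minors.

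Wronskians in $L[U]$ are computable in time polynomial in $M$ and the size of the data. To see this, write $Y=Y_1/q$, where $Y_1$ is induced by a derivation of the polynomial ring $\mathbb Z[\tau,x,\eta,U]$ and $q\in\mathbb Z[\tau,x]$. For a polynomial $v$, the polynomials $v^{[i]}=q^{2i}Y^iv$ satisfy
\[
v^{[i+1]}=qY_1v^{[i]}-2i\,v^{[i]}Y_1q .
\]
Their degrees and bit lengths therefore grow polynomially with $i$. The determinants are then found by interpolation in a bounded number of variables.

We also need degree estimates. Suppose that $u_1,\dots,u_m$ have degree at most $N$, and that $f\in\C(\tau,x,U)$ is a quotient of polynomials of degree at most $d$ whose denominator is non-zero at $u$. Then
\begin{equation}\label{bez}
\deg f(u)\le(d+1)N^m .
\end{equation}
Indeed, the graph of $(u,f(u))$ is a component of the variety defined by the $m$ equations of the $u_i$ and one equation of degree at most $d+1$. B\'ezout's inequality and projection give (\ref{bez}). Derivatives are covered too, since $\partial_ju=-(\partial_jP)/P_T$ when $P$ is the irreducible polynomial of $u$. Hence a bounded number of arithmetic operations and differentiations increases degrees at most polynomially, with a computable bound.

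\subsection{The equations along the flow}

Fix a frame with coefficients in $L$, a pivot and a type. From (\ref{detS}) and $X=\sum_i\phi_iV_i$ we obtain
\begin{equation}\label{flowS}
XS_j=\sum_{i\in J_0}\phi_iV_jS_i=-\sum_{i\in J}S_iV_j\phi_i .
\end{equation}
For $n=2$ and $n=3$ with the trivial frame, these are the equations for the ratios of integrating factors in Chandrasekar \textit{et al.} (2008). We also have
\[
X\delta_jf=\delta_jXf-\sum_{i\in J}(\delta_j\phi_i)\,\delta_if .
\]
By induction, for each multi-index $\beta$ on $J$, the function $X\delta^\beta S_j$ is a polynomial over $L$ in the $\delta^\gamma S_i$ with $|\gamma|\le|\beta|$. Multiplying (\ref{detK})--(\ref{detB}) by $\phi_j$ and summing, we see that $X\Theta$ is a polynomial in $\Theta$ and the derivatives of the $S_i$ up to order three.

Let $u=(u_1,\dots,u_m)$ list $\Theta$ and all $\delta^\beta S_j$ with $j\in J\setminus\{p\}$ and $|\beta|\le3$. In type 1 we include $K^{-1}$ as well. The number $m$ is bounded. The steps correspond exactly to the solutions $u\in\Omega^m$ of a system
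\begin{equation}\label{gen}
\sum_{j\in J_0}\phi_j\,\delta_ju=G(u),\qquad C_\nu\bigl(u,(\delta_ju)_{j\in J_0}\bigr)=0\quad(\nu=1,2,\dots),
\end{equation}
where $G$ and the $C_\nu$ are polynomials over $L$. The constraints $C_\nu$ consist of the determining equations, the relations $\delta_i(\delta^\beta S_j)=\delta^{\beta+e_i}S_j$ for $|\beta|\le2$, and in type 1 the relation $K\cdot K^{-1}=1$.

We now solve an arbitrary system of the form (\ref{gen}). For use in \S5 we allow $\phi_j\in L[U]$, and write $X_u=\sum_j\phi_j(u)\delta_j$. Outside \S5 this is simply $X$. Define a derivation of $L[U]$ by
\[
Y=\sum_{j\in J_0}\phi_j\delta_j+\sum_{i=1}^mG_i\frac{\partial}{\partial U_i},
\]
where $\delta_j$ acts on the coefficients. Every solution $u$ satisfies
\begin{equation}\label{inter}
X_u\bigl(f(u)\bigr)=(Yf)(u)\qquad(f\in L[U]).
\end{equation}

We call a solution $u$ \emph{$D$-degenerate} if some $w\in\Omega$ of degree at most $D$ satisfies $X_uw=0$ and is not killed by $\Delta$. A \emph{cell} is a triple $(Z,g,h)$, where
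\begin{itemize}
\item $Z\subset\Omega^m$ is an $L$-irreducible variety, of dimension $e$ say;
\item $g\in L[U]$ does not vanish identically on $Z$;
\item $h=(h_1,\dots,h_e)$ consists of elements of $L[U,1/g]$ that are algebraically independent over $L$ on $Z$.
\end{itemize}
A \emph{member} of the cell is a point $u\in Z$ such that $g(u)\ne0$ and $\Delta$ kills $h(u)$.

\begin{proposition}\label{solve}
In time polynomial in $N$ and the size of (\ref{gen}), one can compute an integer $D$ of polynomial magnitude, a list of cells and one member of each cell, such that
\begin{enumerate}
\item[(i)] every member of a listed cell solves (\ref{gen});
\item[(ii)] every solution whose coordinates have degree at most $N$ is a member of a listed cell or is $D$-degenerate.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section. Call a solution \emph{small} if its coordinates have degree at most $N$. Given an $L$-irreducible variety $Z$, we shall construct a polynomial $g$, not identically zero on $Z$, and possibly a cell, so that (ii) holds for all small solutions in $Z$ with $g(u)\ne0$.

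Let $z$ be a generic point of $Z$ and put $E=L(z)$. A polynomial over $L$ vanishes at $z$ exactly when it vanishes on $Z$. Renumber the coordinates so that $z_1,\dots,z_e$ is a transcendence basis of $E$ over $L$. For $i>e$ let $f_i\in L[U_1,\dots,U_e,U_i]$ be irreducible with $f_i(z)=0$. Then $(\partial f_i/\partial U_i)(z)\ne0$. There are three cases.

\subsection{Case 1: $Z$ is not invariant}

Suppose that $(Yf_i)(z)\ne0$ for some $i$. By (\ref{inter}), $Yf_i$ vanishes at every solution in $Z$. We take $g=Yf_i$.

In the remaining cases $(Yf_i)(z)=0$ for all $i>e$. The rule $f(z)\mapsto(Yf)(z)$, for $f\in L[U_1,\dots,U_e]$, extends uniquely to a derivation $\bar Y$ of $E$. Applying $\bar Y$ to $f_i(z)=0$ and comparing with $(Yf_i)(z)=0$ gives $\bar Yz_i=G_i(z)$ for $i>e$ also. Hence $\bar Y(f(z))=(Yf)(z)$ for all $f\in L[U]$.

\subsection{Case 2: a Wronskian does not vanish on $Z$}

Among the monomials in $(\tau,x)$ of degree at most $N$, choose greedily a maximal subset $\mathcal B$ whose Wronskian $W_0\in L[U]$ with respect to $Y$ is non-zero at $z$. For $1\le i\le e$ put
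\[
W_i=\Wr\bigl(b\,U_i^k:\ b\in\mathcal B,\ 0\le k\le N\bigr).
\]

We claim that $W_0W_i$ vanishes at every small solution $u\in Z$. Assume $W_0(u)\ne0$. For any other monomial $\mu$ of degree at most $N$, the Wronskian of $\mathcal B\cup\{\mu\}$ vanishes at $z$, hence at $u$. By (\ref{inter}), $\mu$ is then a combination of $\mathcal B$ whose coefficients are constants of $X_u$. Substitute these expressions in a relation $P(\tau,x,u_i)=0$ of degree at most $N$. We obtain a linear relation among the $b\,u_i^k$ over the constants of $X_u$. It is non-trivial, because some coefficient of $P$ as a polynomial in $T$ is a non-zero function. Therefore $W_i(u)=0$, as claimed.

If $W_i(z)\ne0$ for some $i$ with $1\le i\le e$, we take $g=W_0W_i$.

\subsection{Case 3: the Wronskians $W_1,\dots,W_e$ vanish on $Z$}

For each $i\le e$, Cramer's rule now gives a non-trivial relation
\[
\sum_{k=0}^N\Bigl(\sum_{b\in\mathcal B}h_{ibk}(z)\,b\Bigr)z_i^k=0,
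\]
where the $h_{ibk}\in L(U)$ are defined at $z$ and $(Yh_{ibk})(z)=0$. Since $W_0(z)\ne0$, the set $\mathcal B$ is linearly independent over the constants of $\bar Y$. The inner sums are therefore not all zero. It follows that $E$ is algebraic over the field generated by $L$ and the $h_{ibk}(z)$. So we can select $h_1,\dots,h_e$ among the $h_{ibk}$ whose values at $z$ form a transcendence basis of $E$ over $L$. (If $e=0$ there is nothing to select.)

Put $H=(h_1,\dots,h_e,f_{e+1},\dots,f_m)$. Its Jacobian matrix $H_U$ is invertible at $z$. Indeed, a vector annihilated by the last $m-e$ rows defines a derivation of $E$ over $L$. If the first $e$ rows annihilate it too, this derivation kills a transcendence basis and is zero. Conversely, invertibility implies that the $h_i(z)$ are independent, so the selection can be made by testing the polynomially many $e$-element subsets.

Let $g_0$ be the product of the denominators of the $h_i$ and the numerator of $\det H_U$. Define
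\[
R_j=-H_U^{-1}\,\delta_jH\in L[U,1/g_0]^m\qquad(j\in J_0).
\]
For any $u\in\Omega^m$ with $g_0(u)\ne0$, the chain rule gives $\delta_j(H(u))=H_U(u)\bigl(\delta_ju-R_j(u)\bigr)$. On $Z$ the $f_i$ vanish, so
\begin{equation}\label{key}
\Delta\text{ kills }h(u)\iff\delta_ju=R_j(u)\ \text{ for all }j\in J_0
\qquad(u\in Z,\ g_0(u)\ne0).
\end{equation}
Moreover $YH=H_U\bigl(G-\sum_j\phi_jR_j\bigr)$ vanishes at $z$. Hence
\begin{equation}\label{GR}
G=\sum_{j\in J_0}\phi_jR_j\qquad\text{on }Z\setminus\{g_0=0\}.
\end{equation}

Now let $u\in Z$ be a small solution with $g_0(u)\ne0$. By (\ref{inter}), $X_u(h_i(u))=0$. By (\ref{bez}), applied to $\eta$ and the coordinates of $u$, the degree of $h_i(u)$ is at most a computable number $D_Z$ of polynomial magnitude. Thus either $u$ is $D_Z$-degenerate or $\Delta$ kills $h(u)$. In the second event (\ref{key}) shows that the rational functions
\[
c_\nu(U)=C_\nu\bigl(U,(R_j(U))_{j\in J_0}\bigr)
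\]
vanish at $u$. The differential constraints have become algebraic equations, and there are two possibilities.

If $c_\nu(z)\ne0$ for some $\nu$, we take for $g$ the product of $g_0$ and the numerator of $c_\nu$. Every small solution in $Z$ with $g(u)\ne0$ is then $D_Z$-degenerate.

If $c_\nu(z)=0$ for all $\nu$, we take $g=g_0$ and list the cell $(Z,g,h)$. By (\ref{key}) and (\ref{GR}), each of its members solves (\ref{gen}). Every small solution in $Z$ with $g(u)\ne0$ is a member or is $D_Z$-degenerate.

\subsection{Completion of the descent}

We start from $Z=\Omega^m$. Whenever a variety $Z$ has been treated, we split $Z\cap\{g=0\}$ into components by (T1) and treat each of them. The dimension drops every time, so there are at most $m+1$ levels. Let $D$ be the largest $D_Z$ that occurs, or $1$ if there is none. A small solution lies in a variety of least dimension among those treated that contain it, and there $g(u)\ne0$. This proves (i) and (ii).

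Each variety is treated in time polynomial in $N$ and the size of its description. In particular it has polynomially many successors, each of polynomial size. As the number of levels is bounded, the total time is polynomial.

It remains to find a member of a cell. The image of $Z\setminus\{g=0\}$ under $h$ is dense in $\Omega^e$, and (T2) describes it by a formula without quantifiers. It contains every point at which none of the non-zero polynomials of this formula vanishes. If $d$ is the sum of their degrees, the grid $\{0,\dots,d\}^e$ contains such a point $c$. The conditions $u\in Z$, $g(u)\ne0$, $h(u)=c$ define a non-empty set, which is finite because $H_U$ is invertible on it. By (T1) we obtain one of its points, in an explicit finite extension of $L$. Since $c$ is constant, this point is a member. Proposition~\ref{solve} is proved.

\section{Construction of the integrals}

\subsection{Rational integrals}

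We first show that the degenerate alternative in proposition~\ref{solve} also produces a step. Among the monomials in $(\tau,x)$ of degree at most $D$, choose a maximal subset $\mathcal B$ with non-zero Wronskian with respect to $X$. Cramer's rule writes each monomial $\mu$ of degree at most $D$ as
\begin{equation}\label{Fs}
\mu=\sum_{b\in\mathcal B}F_{\mu b}\,b,\qquad F_{\mu b}\in\Bbbk(\tau,x),\qquad XF_{\mu b}=0 .
\end{equation}

Suppose that $w\in\Omega$ has degree at most $D$, that $Xw=0$, and that $\Delta$ does not kill $w$. The coefficients of the monic minimal polynomial of $w$ over $\C(\tau,x)$ are constants of $X$. They are not all killed by $\Delta$, for otherwise $w$ would be. Let $F=P/Q$ be one that is not, with $\deg P,\deg Q\le D$. Expand $P$ and $Q$ by (\ref{Fs}) and compare coefficients in $P=FQ$. This is legitimate because $\mathcal B$ is independent over the constants of $X$, and it shows that $F$ is a rational function over $\C$ of the $F_{\mu b}$. We have proved the following.

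\begin{lemma}\label{rat}
If $\Delta$ kills all the $F_{\mu b}$, it kills every algebraic first integral of degree at most $D$.
\end{lemma}

On the other hand, if $\Delta$ does not kill some $F_{\mu b}$, then (\ref{defs}) with $I=F_{\mu b}$ gives a step of type 1 from $\Delta$.

\subsection{Passing to a smaller frame}

The algorithm need not follow the same route as a given chain, so we must compare the two. Let $\Delta$ be a frame over $L$. Consider a chain of degree at most $N$ whose last frame does not contain $\Delta$. It has a step, from a frame $\Delta^*=\{\delta_j^*\}$, such that $\Delta^*$ contains $\Delta$ while the next frame does not. Let $I$ be an integral of this step, and let $S_j,K,A,B$ and the primes refer to $\Delta^*$.

For a member $\delta=\sum_jc_j\delta_j^*$ of $\Delta$, put
\[
\rho(\delta)=\sum_jc_jS_j,\qquad\sigma_1=\sum_jc_jS_j',\qquad\sigma_2=\sum_jc_jS_j'' .
\]
Then $\delta I=\rho(\delta)K$. The next frame of the chain consists of the fields of $\Delta^*$ that kill $I$, so $\Delta$ does not kill $I$. We may therefore choose a pivot $\delta=\delta_q$ of $\Delta$ with $\rho=\rho(\delta)\ne0$. Put $\nu=\delta\rho/\rho+\sigma_1$. By (\ref{quad}),
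\[
\delta K=(\rho A+\sigma_1)K,\qquad \delta A=\rho\bigl(B+\tfrac12A^2\bigr)+\sigma_1A+\sigma_2 .
\]
Hence the quantities (\ref{defs}), formed from $I$ in the frame $\Delta$, are
\[
\tilde S_i=\frac{\rho(\delta_i)}{\rho},\qquad\tilde K=\rho K,\qquad\tilde A=\nu+\rho A,\qquad
\tilde B=\delta\nu-\tfrac12\nu^2+\rho\sigma_2+\rho^2B .
\]
In the last formula the terms in $A$ have cancelled, because $\delta\rho+\rho\sigma_1-\nu\rho=0$. Thus $\tilde S_i$ and $\tilde\Theta$ lie in $\Omega$, and they form a step from $\Delta$ of the same type.

The $c_j$ are coefficients of $\delta$ in the basis $\partial_0,\dots,\partial_n$, so they lie in $L$. The coefficients of $\Delta^*$ come from the data of the chain and the $\phi_i$ by a bounded number of operations. The degree estimates of \S3(a) now give the following.

\begin{lemma}\label{restr}
One can compute a number $N'$, polynomial in $N$ and the sizes of the input and of $\Delta$, with this property. If the last frame of some chain of type at most $\kappa$ and degree at most $N$ does not contain $\Delta$, then there is a step from $\Delta$ of type at most $\kappa$ whose vector $u$ in (\ref{gen}) has coordinates of degree at most $N'$.
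\end{lemma}

\subsection{The procedure}

Start with the trivial frame, and repeat the following until the procedure stops.
\begin{enumerate}
\item If $J$ is empty, stop. Otherwise compute $N'$ from lemma~\ref{restr}.
\item Apply proposition~\ref{solve}, with the bound $N'$, for every pivot and every type at most $\kappa$. If a cell is listed, take the step given by its computed member and return to 1 with the new frame.
\item Otherwise let $D$ be the largest integer returned, and compute the $F_{\mu b}$ of (\ref{Fs}). If one of them is not killed by the frame, take the corresponding step and return to 1 with the new frame. If all of them are killed, stop.
\end{enumerate}

Each step removes one element from $J$, so there are at most $n$ steps. Each pass takes time polynomial in $N$ and the size of the current data. Since $n$ is fixed, the total time is polynomial. The steps taken form a chain of type at most $\kappa$. Let $\Delta$ be its last frame.

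We claim that $\Delta$ is contained in the last frame of every chain of type at most $\kappa$ and degree at most $N$. If $J$ is empty, then $\Delta=\{X\}$ and this is clear. Otherwise the procedure stopped in 3. If the claim failed, lemma~\ref{restr} would give a solution of (\ref{gen}) of degree at most $N'$. No cell was listed, so this solution would be $D$-degenerate. That contradicts lemma~\ref{rat}.

Therefore $\Delta$ kills every integral of every such chain. This proves part (i) of theorem~\ref{main}.

\subsection{Liouvillian integrals}

For part (ii) we need the theorem of Aziz \textit{et al.} (2025) on the leaves of a frame. Their argument with Puiseux series carries over, and we give it for completeness.

\begin{lemma}\label{singer}
If a frame $\Delta$ does not kill some Liouvillian first integral $I$, then there is a step of type 2 from $\Delta$.
\end{lemma}

\begin{proof}
We use 1-forms along $\Delta$. These are tuples $\omega=(\omega_j)_{j\in J_0}$, with $(d\omega)_{ij}=\delta_i\omega_j-\delta_j\omega_i$ and $\omega(X)=\sum_j\phi_j\omega_j$. Call $(\omega,\alpha)$ a \emph{pair} if
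\[
\omega\ne0,\qquad\omega(X)=0,\qquad d\omega=\alpha\wedge\omega,\qquad d\alpha=0 .
\]
For $f\neq0$, the forms $\omega/f$ and $\alpha-df/f$ are again a pair.

Take algebraic closures in a tower containing $I$, and discard repetitions. We obtain fields $\Omega=\Omega_0\subset\Omega_1\subset\cdots$, where $\Omega_{i+1}$ is the algebraic closure of $\Omega_i(\theta)$, $\theta$ is transcendental over $\Omega_i$, and $d\theta$ or $d\theta/\theta$ has coefficients in $\Omega_i$. Over the last field, $(dI,0)$ is a pair. We show that a pair over $\Omega_{i+1}$ yields one over $\Omega_i$.

Embed $\Omega_{i+1}$ in the field of Puiseux series in decreasing powers of $\theta$ over $\Omega_i$. The derivations act term by term, by uniqueness of their extension to algebraic elements. We have $d\theta/\theta=\zeta+(\text{negative powers})$, where $\zeta$ is a closed form over $\Omega_i$, possibly zero. Dividing $\omega$ by a coefficient of highest order, we may assume that $\omega=\omega^0+(\text{negative powers})$ with $\omega^0\ne0$. Then $\omega^0(X)=0$.

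If $\alpha$ contains no positive power of $\theta$, the constant terms $(\omega^0,\alpha^0)$ form a pair. Otherwise let $\beta\theta^r$, with $r>0$, be the leading term of $\alpha$. The leading terms of the two equations give $\beta\wedge\omega^0=0$ and $d\beta+r\zeta\wedge\beta=0$. The first shows that $\beta$ is a multiple of $\omega^0$, so $\beta(X)=0$. Hence $(\beta,-r\zeta)$ is a pair over $\Omega_i$.

We thus reach a pair over $\Omega$. Since $\omega(X)=0$, we may normalize it by $\omega_p=1$ for some $p\in J$. Put $S_j=\omega_j$ and $A=-\alpha_p$. The $(p,j)$ component of $d\omega=\alpha\wedge\omega$ reads $\alpha_j=-S_jA-S_j'$. The other components then give (\ref{detS}), and $\delta_j\alpha_p=\delta_p\alpha_j$ gives (\ref{detA}).
\end{proof}

Now choose a chain of type at most 2 of the greatest possible length, and let $N_0$ be its degree (take $N_0=1$ if it is empty). Its last frame admits no step of type 2. By lemma~\ref{singer}, it kills every Liouvillian first integral. For $\kappa\ge2$ and $N\ge N_0$, the frame returned by the procedure is contained in this one, by \S4(c). This completes the proof of theorem~\ref{main}.

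\section{Integrable cases in families with parameters}

We now prove theorem~\ref{param}. Use the trivial frame and $L=\Bbbk(\tau,x)$. For each pivot and each type at most $\kappa$, append $a_1,\dots,a_s$ to the unknowns $u$ of \S3(b), with $G=0$ for these coordinates and with the constraints $\partial_ja_i=0$ for all $j$. An element of $\Omega$ killed by the trivial frame is a complex number. So the solutions of the resulting system (\ref{gen}) are the pairs consisting of a parameter value $a$ and a step for the corresponding field $X_a$.

For steps of degree at most $N$, the coordinates of $u$ have degree at most a computable polynomial bound, independent of $a$, by \S3(a). Apply proposition~\ref{solve} with this bound, and let $D$ be the largest integer returned.

Let $\mathcal P_0$ be the set of $a\in\C^s$ for which the Wronskian, with respect to $X_a$, of all monomials in $(\tau,x)$ of degree at most $D$ vanishes identically. Equating its coefficients to zero gives equations for $\mathcal P_0$. If $a\in\mathcal P_0$, the monomials are dependent over the constants of $X_a$ in $\C(\tau,x)$ but not over $\C$. Hence $X_a$ has a rational first integral, and so a step of type 1.

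Conversely, suppose that a solution with parameter $a$ is $D$-degenerate. Then $X_aw=0$ for some $w\notin\C$ satisfying a relation $P(\tau,x,w)=0$ of degree at most $D$. As $w$ is transcendental over $\C$, this is a non-trivial linear relation among the monomials over the constants of $X_a$. Hence $a\in\mathcal P_0$.

For a listed cell $(Z,g,h)$, the members are the $u\in Z$ with $g(u)\ne0$ and $h(u)\in\C^e$. By (T2) we eliminate the coordinates of $u$ other than $a$ from
\[
u\in Z,\qquad g(u)\ne0,\qquad h(u)=c .
\]
This gives a formula in $(a,c)$ with coefficients in $\Bbbk[\tau,x]$. At a complex point $(a,c)$, a polynomial of this formula vanishes exactly when all its coefficients with respect to $(\tau,x)$ vanish. We thus get a formula over $\Bbbk$, from which we eliminate $c$ by (T2) again. The result is the set of parameter values of the members of the cell.

Let $\mathcal P$ be the union of these sets and $\mathcal P_0$. It has been computed in polynomial time, and parts (ii) and (i) of proposition~\ref{solve} give the two assertions of theorem~\ref{param}.

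\section{Applications}

The following two calculations, done by hand, illustrate the notions of cell and chain.

\subsection{Example 1: a cell of time dependent integrals}

Take $\dot x=x$, $\dot y=\lambda y$, with $\lambda$ an irrational algebraic number, $l=0$ and pivot $y$. Equation (\ref{flowS}) for $S=I_x/I_y$ is $XS=(\lambda-1)S$. We apply \S3 to this equation alone, with $N=1$ and $Z$ the whole line. Here
\[
Y=x\partial_x+\lambda y\partial_y+(\lambda-1)U\partial_U,\qquad\mathcal B=\{1,x,y\}.
\]
The elements $1,x,y,U,xU$ are eigenvectors of $Y$ with eigenvalues $0,1,\lambda,\lambda-1,\lambda$. The first four eigenvalues are distinct and the fifth repeats the third. We are therefore in case 3, with $h=xU/y$. The members of the cell are $S=cy/x$, $c\in\C$. They belong to the integrals $x^cy\,e^{-(c+\lambda)t}$, and $c=-\lambda$ gives the time independent one. No distinction between time dependent and time independent integrals was needed in the search.

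\subsection{Example 2: a non-autonomous predator--prey equation}

Consider
\[
\dot x=x(\alpha_1+\gamma_1\tau y),\qquad\dot y=y(\alpha_2+\gamma_2\tau x),\qquad\tau=e^{-\beta t},
\]
with parameters in $\Bbbk$ and $\beta\gamma_1\ne0$. Chandrasekar \textit{et al.} (2008) found one integral, and a second one only for $\alpha_1=\alpha_2$. With $\xi=\tau x$, $\upsilon=\tau y$ and $b_i=\alpha_i-\beta$, their first integral is
\[
I_1=\gamma_2\xi-\gamma_1\upsilon+b_2\log\xi-b_1\log\upsilon .
\]
It is the integral of the step of type 1 with pivot $y$ and
\[
S=-\frac{y(b_2+\gamma_2\tau x)}{x(b_1+\gamma_1\tau y)},\qquad K=-\frac{b_1+\gamma_1\tau y}{y}.
\]
From the resulting frame there is a second step of type 1, with pivot $x$ and $K=1/(x(b_1+\gamma_1\tau y))$. Indeed,
\[
K(dx-\phi_1dt)=\frac{d\xi}{\xi(b_1+\gamma_1\upsilon)}-dt
\]
is closed on the level sets of $I_1$, where $\upsilon$ is a function of $\xi$. This is the classical second quadrature of the Lotka--Volterra system. The chain has degree at most 4. By theorem~\ref{main}, the procedure with $\kappa=1$ and $N=4$ returns two independent integrals for all these parameter values.

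\section{Conclusion}

We have turned the extended Prelle--Singer method for coupled first order ODEs into an algorithm that is complete up to a degree bound and runs in polynomial time in each fixed dimension. It covers autonomous and non-autonomous systems, algebraic as well as rational $S$-functions, and the further integrals needed for integration by quadratures. It also locates the integrable cases of bounded degree in parametric families. The polynomial time search for Darbouxian, Liouvillian and Riccati integrals, previously available for autonomous planar systems, thus extends to any fixed number of equations.

Three limitations should be noted. The exponent of the running time grows with $n$ and is large; the procedure has not been implemented, and in the plane the algorithm of Ch\`eze \& Combot (2020) has a far better bound. The number $N_0$ in theorem~\ref{main} is not effective, so a negative answer concerns only the given degree. Finally, the integrals are delivered through the equations (\ref{quad}), and we do not decide whether the quadratures can be evaluated in elementary terms.

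\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aziz, W., Christopher, C., Pantazi, C. \& Walcher, S. 2025 Liouvillian integrability of vector fields in higher dimensions. arXiv:2512.15522.
\item Basarab-Horwath, P. 1991 Integrability by quadratures for systems of involutive vector fields. \textit{Ukrainian Math. J.} \textbf{43}, 1236--1242.
\item Bostan, A., Ch\`eze, G., Cluzeau, T. \& Weil, J.-A. 2016 Efficient algorithms for computing rational first integrals and Darboux polynomials of planar polynomial vector fields. \textit{Math. Comp.} \textbf{85}, 1393--1425.
\item Casale, G. 2006 Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et int\'egrales premi\`eres. \textit{Ann. Inst. Fourier} \textbf{56}, 735--779.
\item Chandrasekar, V. K., Senthilvelan, M. \& Lakshmanan, M. 2008 On the complete integrability and linearization of nonlinear ordinary differential equations. Part III: Coupled first order equations. arXiv:0808.0958.
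\item Ch\`eze, G. 2011 Computation of Darboux polynomials and rational first integrals with bounded degree in polynomial time. \textit{J. Complexity} \textbf{27}, 246--262.
\item Ch\`eze, G. \& Combot, T. 2020 Symbolic computations of first integrals for polynomial vector fields. \textit{Found. Comput. Math.} \textbf{20}, 681--752.
\item Chistov, A. L. 1986 Algorithm of polynomial complexity for factoring polynomials and finding the components of varieties in subexponential time. \textit{J. Soviet Math.} \textbf{34}, 1838--1882.
\item Christopher, C., Pantazi, C. \& Walcher, S. 2025 Liouvillian integrability of rational vector fields: the case of algebraic extensions. arXiv:2512.22138.
\item Combot, T. 2019 Symbolic integration of hyperexponential 1-forms. In \textit{Proc. ISSAC 2019}. ACM.
\item Duarte, L. G. S., Duarte, S. E. S., da Mota, L. A. C. P. \& Skea, J. E. F. 2001 Solving second-order ordinary differential equations by extending the Prelle--Singer method. \textit{J. Phys. A} \textbf{34}, 3015--3024.
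\item Duarte, L. G. S. \& da Mota, L. A. C. P. 2026 Singular rational $S$-functions of second-order ODEs: structure, degree bounds and a Kovacic-type search. arXiv:2611.33518.
\item Grigor'ev, D. Yu. 1986 Factorization of polynomials over a finite field and the solution of systems of algebraic equations. \textit{J. Soviet Math.} \textbf{34}, 1762--1803.
\item Grigor'ev, D. Yu. 1987 The complexity of the decision problem for the first order theory of algebraically closed fields. \textit{Math. USSR-Izv.} \textbf{29}, 459--475.
\item Kumbhakar, P., Sahu, C. \& Srinivasan, V. R. 2026 Liouvillian first integrals of differential equations: a Galoisian approach. arXiv:2610.08623.
\item Man, Y. K. 1994 First integrals of autonomous systems of differential equations and the Prelle--Singer procedure. \textit{J. Phys. A} \textbf{27}, L329--L332.
\item Pereira, J. V. 2001 Vector fields, invariant varieties and linear systems. \textit{Ann. Inst. Fourier} \textbf{51}, 1385--1405.
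\item Prelle, M. J. \& Singer, M. F. 1983 Elementary first integrals of differential equations. \textit{Trans. Amer. Math. Soc.} \textbf{279}, 215--229.
\item Singer, M. F. 1992 Liouvillian first integrals of differential equations. \textit{Trans. Amer. Math. Soc.} \textbf{333}, 673--688.
\item \textit{The Poincar\'e problem for rational first integrals.} 2026 Preprint, arXiv:2612.32200.
\end{list}
\end{small}

\end{document}
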